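\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}[lem]{Claim}
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}{Proposition}
\newtheorem*{thmn}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}

\title{Anderson localization for Gaussian stationary potentials:\\ a spectral criterion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

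\begin{document}
\maketitle

\begin{abstract}
We prove that a Schr\"odinger operator on $\Z^d$ with a stationary Gaussian potential is localized at strong disorder whenever the spectral measure of the potential is not purely singular. No decay of correlations and no conditional density is required, and the spectral measure may have gaps. Under an upper bound on the spectral density we also prove localization at extreme energies, on both $\Z^d$ and $\R^d$.
\end{abstract}

\section{Introduction}

\subsection{General introduction}

A random potential is expected to trap a quantum particle whenever it dominates the kinetic energy. For independent potentials on the lattice this phenomenon, Anderson localization, was established in all dimensions by multiscale analysis (Fr\"ohlich--Spencer \cite{FS}, von Dreifus--Klein \cite{DK1}) and by fractional moments (Aizenman--Molchanov \cite{AM}). Here we consider the standard model of correlated disorder, a Gaussian stationary field (GSF).

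The known results for such fields restrict the correlations in an essential way. On $\Z^d$, von Dreifus--Klein \cite{DK2} and Aizenman--Molchanov \cite{AM} allow long-range dependence, but need the potential at a site to remain random when the other values are given. For a GSF this means that the reciprocal of the spectral density is integrable. Tautenhahn \cite{Ta} proved a Wegner estimate without this condition, for exponentially decaying covariance; see Kr\"uger \cite{Kr} and Elgart--Shamis--Sodin \cite{ESS} for related alloy-type models. On $\R^d$, localization at low energies was proved by Fischer--Leschke--M\"uller \cite{FLM} and Ueki \cite{Ue}. The underlying Wegner estimates \cite{FHLM,Ue}, like the later one of Veseli\'c \cite{Ve}, ask for some form of positivity of the covariance.

None of these results covers a spectral density which vanishes on an open set around the origin. Such ``stealthy'' disorder is studied in physics because it suppresses scattering \cite{IKM,Va}. To our knowledge, the following questions were open even for white noise from which the low frequencies have been removed.
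\begin{itemize}
\item Does every GSF on $\Z^d$ with a non-zero spectral density produce localization at strong disorder?
\item Does localization at low energies hold on $\R^d$ with no condition on the sign of the covariance?
\end{itemize}

We answer both in the affirmative, the second under an upper bound on the spectral density. The main idea comes from the work of Feldheim--Feldheim--Nitzan \cite{FFN} on the probability that a Gaussian stationary process stays positive. They split off a component whose spectrum is flat on some measurable set, and use the restricted invertibility theorem of Bourgain--Tzafriri \cite{BT} to find a definite proportion of sites which carry independent noise. An inequality of Remez type then reduces their event to a small ball event for this noise. We follow the same plan, with boxes in place of sites and resonance in place of positivity.

\subsection{Mathematical overview and discussion}

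Let $T\in\{\Z^d,\R^d\}$, $d\ge1$, and let $T^*$ be $[-\pi,\pi]^d$ or $\R^d$, respectively. A GSF is a real centered Gaussian field $G$ on $T$ with translation invariant law. On $\R^d$ we assume that its paths are continuous. Its \emph{spectral measure} is the finite symmetric measure $\rho$ on $T^*$ for which
\[
\E[G(0)G(x)]=\int_{T^*}e^{ix\cdot\theta}\,d\rho(\theta).
\]
We write $\rho_{ac}$ for the absolutely continuous part of $\rho$. On the lattice, $\Delta\psi(x)=\sum_{z\sim x}(\psi(z)-\psi(x))$. Our results take the following simple form.

\begin{thm}\label{thm:main}
Let $G$ be a GSF with spectral measure $\rho$.
\begin{enumerate}[{\rm (i)}]
\item Let $T=\Z^d$ and $\rho_{ac}\ne0$. For every large enough $\lm$, the operator $-\Delta+\lm G$ almost surely has an orthonormal basis of exponentially decaying eigenfunctions.
\item Let $T=\R^d$, and let $\rho\neq0$ have a density bounded by $C(1+|\theta|)^{-d-\delta}$ for some $C,\delta>0$. There is $E_0$ such that, almost surely, the spectrum of $-\Delta+G$ in $(-\infty,-E_0)$ is pure point, with a basis of exponentially decaying eigenfunctions.
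\end{enumerate}
\end{thm}

Section \ref{sec:results} contains stronger statements, which include dynamical localization and, in case (i), an arbitrary background potential.

Let us explain the difficulty. Call a box \emph{resonant} at energy $E$ if the operator restricted to it has an eigenvalue very close to $E$. Multiscale analysis normally needs two inputs: a resonance of width $e^{-r^\beta}$, $\beta<1$, in a box of radius $r$ should be unlikely, and distant boxes should be nearly independent. The first is usually proved by moving the potential in a non-negative direction. If $\rho$ vanishes near $0$ there is no such direction, since a bounded non-negative function with a spectral gap at $0$ is zero. As for the second, such a field is determined inside any box by its values outside, and under our hypotheses the correlations need not tend to zero.

We work with weaker substitutes. First, a Remez-type inequality provides a direction which is positive \emph{on a given box}, at a cost of $e^{Cr}$. Resonances of width $e^{-Ar}$ are therefore unlikely when $A\gg C$. Second, every family of disjoint boxes of radius $r$ has a subfamily on which these probabilities multiply. The proportion of boxes that we keep is exponentially small in $r$, but much larger than the probability of a resonance. Finally, a deterministic theorem shows that decay can fail only in the presence of a large and tightly clustered family of resonant boxes. The clustering is inherited by subfamilies, which makes a union bound possible.

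Several ingredients have precedents. Our selection of boxes is an elementary triangular form of restricted invertibility, proved as in the Dvoretzky--Rogers lemma \cite{DR}. Measuring resonant clusters by a fractional power of their size is in the spirit of \cite{FS} and of Imbrie \cite{Im}. Treating eigenfunctions as abstract subharmonic functions follows Chulaevsky--Suhov \cite{CS}, and the last step towards dynamical localization follows Germinet--Klein \cite{GK}.

\subsection{Outline of the paper}

Section \ref{sec:results} states the precise results and the deterministic Theorem \ref{thm:det}. Section \ref{sec:prelim} collects the decomposition of the field, the Remez-type inequality and Gaussian tail bounds. In Section \ref{sec:res} we bound the probability of simultaneous resonances (Theorem \ref{thm:res}). In Section \ref{sec:loc} we deduce a general bound on resonant clusters (Theorem \ref{thm:cluster}), and from it all the localization statements. Theorem \ref{thm:det} is proved in Section \ref{sec:det}.

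\section{Results}\label{sec:results}

We write $|x|$ for the maximum norm. The \emph{cell} of $z\in\Z^d$ is $\{z\}$ if $T=\Z^d$ and $z+[-\frac12,\frac12)^d$ if $T=\R^d$; its indicator is $\one_z$. We study $H=-\Delta+V$ on $L^2(T)$. On $\Z^d$ this operator is essentially self-adjoint on finitely supported functions. On $\R^d$ we take $V=G$, which is almost surely $O(1+|x|)$, so $H$ is essentially self-adjoint on $C_c^\infty$ by the Faris--Lavine theorem \cite[Thm.~X.38]{RS}.

For an open set $I\subseteq\R$ and $x,x'\in\Z^d$ put
\[
Q_I(x,x')=\sup\big\{\|\one_xf(H)\one_{x'}\|:\ f\text{ Borel},\ |f|\le\one_I\big\}.
\]
Given $m,p>0$, we say that $H$ is \emph{$(m,p)$-localized on $I$} if there is a constant $C$ such that
\begin{equation}\label{eq:loc}
\Pro\big(Q_I(x,x')>e^{-m|x-x'|}\big)\le C|x-x'|^{-p}\qquad\text{for all }x\ne x'.
\end{equation}

\subsection{Localization}

\begin{prop}[strong disorder]\label{prop:strong}
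Let $T=\Z^d$ and $\rho_{ac}\ne0$. For all $m,p>0$ there is $\lm_0=\lm_0(d,\rho,m,p)$ such that, for every $\lm\ge\lm_0$ and every non-random $W:\Z^d\to\R$, the operator $-\Delta+\lm G+W$ is $(m,p)$-localized on $\R$.
\end{prop}

For disorder of arbitrary strength we assume that
\begin{equation}\label{eq:B}
0\neq d\rho=S(\theta)\,d\theta,\qquad \sum_{k\in\Z^d}\ \operatorname*{ess\,sup}_{k+[0,1]^d}S<\infty .
\end{equation}
On $\Z^d$, where $S$ is extended by zero outside $T^*$, this just says that $S$ is bounded. No regularity of $S$ is assumed, and it may vanish outside any set of positive measure.

\begin{prop}[extreme energies]\label{prop:extreme}
Assume \eqref{eq:B}. For all $m,p>0$ there is $E_0>0$ such that $-\Delta+G$ is $(m,p)$-localized on
\[
I=\begin{cases}\{|E|>E_0\},&T=\Z^d,\\ \{E<-E_0\},&T=\R^d.\end{cases}
\]
\end{prop}

Under \eqref{eq:B} the field is ergodic and its local averages are unbounded, so $I$ does contain spectrum. The estimate \eqref{eq:loc} has the usual consequences.

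\begin{prop}[spectrum and dynamics]\label{prop:cons}
Suppose that $H$ is $(m,p)$-localized on $I$ with $p>d$. Then $\E\, Q_I(x,x')\le C|x-x'|^{-p}$ for $x\neq x'$, and almost surely:
\begin{enumerate}[{\rm (a)}]
\item for every compactly supported $g\in L^2(T)$ there is $C_g$ with $\sup_{t\in\R}\|\one_ze^{-itH}\one_I(H)g\|\le C_ge^{-m|z|}$ for all $z$;
\item the range of $\one_I(H)$ has an orthonormal basis of eigenfunctions $\psi$ with $\|\one_z\psi\|\le C_\psi e^{-m|z|}$.
\end{enumerate}
\end{prop}

Theorem \ref{thm:main} is contained in these three propositions.

\subsection{Limitations}

The condition $\rho_{ac}\neq0$ cannot be dropped. If $\rho$ is supported on $\{\theta_1=0\}$, then $G$ does not depend on $x_1$, and by separation of variables $-\Delta+\lm G$ has purely absolutely continuous spectrum for every $\lm$.

Proposition \ref{prop:extreme} does not cover unbounded densities, some of which are treated on $\Z^d$ in \cite{DK2}. Some upper restriction on $\rho$ is to be expected there: an atom at $0$ shifts the whole spectrum by a Gaussian constant, which is at odds with a non-random $E_0$. Finally, our method needs a large rate of decay. It does not reach energies close to the free spectrum at weak disorder, and it gives only polynomial bounds in \eqref{eq:loc}.

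\subsection{A deterministic result}

A \emph{box} is a set $B(y,r)=\{z\in\Z^d:|z-y|\le r\}$ with center $y\in\Z^d$ and integer radius $r\ge1$. Fix
\[
\al=\tfrac1{100},\qquad\eta=10^{-6}.
\]
For a finite non-empty family $\FF$ of disjoint boxes, define its \emph{weight} and its \emph{spread} by
\[
w(\FF)=\sum_{B(y,r)\in\FF}r^\al,\qquad \tau(\FF)=\min_{\mathcal T}\sum_{\{y,z\}\in\mathcal T}|y-z|^{\al/2},
\]
where $\mathcal T$ runs over the edge sets of spanning trees on the centers of $\FF$. Let $\RR$ be any collection of boxes. A box of radius $R$ is \emph{$\RR$-heavy} if it contains a family $\FF\subseteq\RR$ of disjoint boxes with
\begin{equation}\label{eq:heavy}
w(\FF)-\tfrac14\tau(\FF)\ge R^\al .
\end{equation}
We call such an $\FF$ a \emph{witness}. Every box of $\RR$ is heavy, being its own witness. A box of radius $L$ is \emph{$\RR$-good} if it contains no $\RR$-heavy box of radius at least $\eta L$.

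\begin{thm}[deterministic result]\label{thm:det}
Let $\mu>0$, $\Lambda=B(x,L)$ and $u:\Lambda\to[0,\infty)$. Suppose that for every box $B(y,r)\subseteq\Lambda$ which is not in $\RR$,
\begin{equation}\label{eq:sub}
u(y)\le\max_{|z-y|=r}u(z)\cdot\begin{cases}e^{-2\mu},&r=1,\\ e^{\mu r/4},&r\ge2.\end{cases}
\end{equation}
If $\Lambda$ is $\RR$-good, then $u(x)\le e^{-\mu L}\max_\Lambda u$.
\end{thm}

The point is that \eqref{eq:sub} permits an exponential loss at every scale, and yet the rate in the conclusion does not deteriorate with $L$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $\rho_{ac}\ne0$. The letters $c,C$ denote positive constants depending only on $d$ and $\rho$, whose values may change. The parameter $A$ is always assumed large enough in terms of $d$ and $\rho$, and $c,C$ do not depend on it. To a box $B=B(y,r)$ we attach the region
\[
\Omega_B=\begin{cases}\{x\in\Z^d:|x-y|\le r-1\},&T=\Z^d,\\ \{x\in\R^d:|x-y|<r+\frac14\},&T=\R^d.\end{cases}
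\]
It is covered by the cells of $B$, and the regions of disjoint boxes are at distance at least $\frac12$.

\subsection{Decomposition of a GSF}

Choose $\nu>0$, $\Theta\ge\pi$ and a symmetric set $\Sigma\subseteq\KK=[-\Theta,\Theta]^d$ of positive measure such that $d\rho\ge\nu\one_\Sigma\,d\theta$. Let $\HH$ be the real Hilbert space of all $\p\in L^2(\Sigma)$ with $\p(-\theta)=\overline{\p(\theta)}$. Put
\[
e_x(\theta)=e^{ix\cdot\theta},\qquad h_\p(x)=\langle\p,e_x\rangle=\int_\Sigma\p(\theta)e^{-ix\cdot\theta}\,d\theta .
\]
Let $\xi$ be the isonormal process on $\HH$, that is, the centered Gaussian process with $\E[\xi(\p)\xi(\p')]=\langle\p,\p'\rangle$. As in \cite{FFN}, we realize the field as
\begin{equation}\label{eq:decomp}
G(x)=\sqrt\nu\,\xi(e_x)+G'(x),
\end{equation}
where $G'$ is independent of $\xi$ and has spectral measure $\rho-\nu\one_\Sigma\,d\theta$. On $\R^d$ the first term has smooth paths, so both terms are continuous. Since $\Sigma$ is covered by finitely many cubes of side $2\pi$, Parseval's identity gives
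\begin{equation}\label{eq:bessel}
\sum_{y\in\Z^d}\langle\p,e_y\chi\rangle^2\le C\|\chi\|_\infty^2\|\p\|^2\qquad(\p,\chi\in\HH).
\end{equation}

\begin{obs}\label{obs:line}
Let $0\ne\p\in\HH$. Conditionally on $G'$ and on the restriction of $\xi$ to $\p^\perp$, the variable $\zeta=\xi(\p)/\|\p\|$ is standard Gaussian, and for each $f\in\HH$ the variable $\xi(f)$ is an affine function of $\zeta$ with slope $\langle\p,f\rangle/\|\p\|$.
\end{obs}

This follows by decomposing $f$ along $\p$ and $\p^\perp$.

\subsection{A Remez-type inequality and positive directions}

We use Nazarov's form of Tur\'an's lemma \cite{Na}.

\begin{thmn}[Nazarov]
Let $f(t)=\sum_{k=1}^nc_ke^{i\omega_kt}$ with $\omega_k\in\R$. If $J$ is an interval and $J'\subseteq J$ has positive measure, then
\[
\sup_J|f|\le\big(C_*|J|/|J'|\big)^{n-1}\sup_{J'}|f|,
\]
where $C_*$ is an absolute constant.
\end{thmn}

By letting frequencies coalesce, the same bound holds for $\sum_kp_k(t)e^{i\omega_kt}$ with polynomials $p_k$, where now $n=\sum_k(1+\deg p_k)$. Write $\widehat\sigma(\theta)=\int e^{-ix\cdot\theta}d\sigma(x)$.

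\begin{lem}\label{lem:remez}
Let $s\ge1$, and let $\sigma$ be a signed measure of total variation at most $1$, supported on the union of two cubes $\{|x-y_j|\le s\}$, $j=1,2$. If $\max_\KK|\widehat\sigma|\ge e^{-s}$, then $\int_\Sigma|\widehat\sigma|\ge e^{-Cs}$.
\end{lem}

\begin{proof}
Let $n=\lceil bs\rceil$, with $b\ge1$ to be chosen. Split $\sigma$ into two parts, one on each cube, and expand $e^{-i(x-y_j)\cdot\theta}$ up to order $n-1$. This gives $f(\theta)=\sum_{j=1}^2e^{-iy_j\cdot\theta}p_j(\theta)$, with $\deg p_j<n$, such that
\[
\max_\KK|f-\widehat\sigma|\le\frac{(d\Theta s)^n}{n!}\le\Big(\frac{ed\Theta}b\Big)^n=:\varepsilon .
\]
Put $M=\frac2{|\Sigma|}\int_\Sigma|\widehat\sigma|$. The set $\Sigma'=\{\theta\in\Sigma:|\widehat\sigma(\theta)|\le M\}$ has measure at least $|\Sigma|/2$. Take $\theta_0\in\KK$ with $|\widehat\sigma(\theta_0)|\ge e^{-s}$. Integrating in polar coordinates around $\theta_0$, as in \cite{BG}, we find a segment in $\KK$ which starts at $\theta_0$ and meets $\Sigma'$ in a set of length at least $c$. Nazarov's theorem on this segment yields
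\[
e^{-s}-\varepsilon\le C_1^{2n}(M+\varepsilon),
\]
with $C_1\ge1$ independent of $b$. Take $b=4e^2d\Theta C_1^2$. Then $C_1^{2n}\varepsilon=(4e)^{-n}\le e^{-s}/4$, and so $M\ge\frac12e^{-s}C_1^{-2n}$.
\end{proof}

By duality we obtain functions with spectrum in $\Sigma$ and prescribed signs on two boxes.

\begin{lem}[positive directions]\label{lem:pos}
\leavevmode
\begin{enumerate}[{\rm (a)}]
\item Let $B,B'$ be disjoint boxes of radii at most $r$, with centers at distance $D$. There is $\p\in\HH$ with $\|\p\|_\infty\le(De^r)^C$ such that $h_\p\ge1$ on $\Omega_B$ and $h_\p\le-1$ on $\Omega_{B'}$.
\item For every $r$ there is $\p\in\HH$ with $\|\p\|_\infty\le e^{Cr}$ and $h_\p\ge1$ on $\Omega_{B(0,r)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (b) is part (a) with an adjacent box $B'$ and $D=2r+1$. For (a), let $X=\overline\Omega_B\cup\overline\Omega_{B'}$, and let $\epsilon:X\to\{\pm1\}$ equal $1$ on the first set and $-1$ on the second. Suppose that for some $M>0$ no $\p$ with $\|\p\|_\infty\le M$ has the required property. Then the convex set $\{\epsilon h_\p:\|\p\|_\infty\le M\}\subset C(X)$ misses the open convex set $\{f:\min f>1\}$. A separating functional is bounded below on the latter set, so it is positive. Thus there is a probability measure $\pi$ on $X$ such that $\sigma=\epsilon\pi$ satisfies
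\[
\int_\Sigma\p\,\widehat\sigma\,d\theta=\int h_\p\,d\sigma\le1\qquad\text{whenever }\|\p\|_\infty\le M.
\]
Taking $\p=M\overline{\widehat\sigma}/|\widehat\sigma|$ (and $0$ where $\widehat\sigma=0$) gives $M\int_\Sigma|\widehat\sigma|\le1$.

On the other hand, the two regions are separated in some coordinate, say the first. So there is $v\in\R$ such that $\epsilon(x)(x_1-v)$ has constant sign on $X$, and $\frac14\le|x_1-v|\le2D$ there. With $t=1/(2D)$ we get
\[
|\widehat\sigma(t,0,\dots,0)|\ge\Big|\int\sin\big(t(x_1-v)\big)\,d\sigma(x)\Big|\ge\frac1{16D}.
\]
Lemma \ref{lem:remez} with $s=r+\log(16D)$ now gives $M\le(16De^r)^C$. Hence a suitable $\p$ exists for every larger $M$.
\end{proof}

\subsection{Tail estimates}

\begin{lem}\label{lem:tail}
Let $\xi'$ be an isonormal process on a real Hilbert space, and let $X(x)=\xi'(f_x)$ have bounded continuous paths on disjoint sets $\Omega_1,\dots,\Omega_k\subset T$. Suppose that
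\[
\E\sup_{\Omega_j}|X|\le b\ \text{ for all }j,\qquad\sum_{j=1}^k\sup_{x\in\Omega_j}\langle\p,f_x\rangle^2\le b^2\|\p\|^2\ \text{ for all }\p .
\]
Then $\Pro\big(\sup_{\Omega_j}|X|>tb\text{ for all }j\big)\le e^{-kt^2/8}$ for $t\ge2$.
\end{lem}

\begin{proof}
The sum $\sum_j\sup_{\Omega_j}|X|$ has mean at most $kb$. It is the supremum of the Gaussian variables $\xi'(\sum_j\pm f_{x_j})$, $x_j\in\Omega_j$, whose variances are at most $kb^2$ by Cauchy--Schwarz. By the Borell--TIS inequality \cite[Thm.~2.1.1]{AT}, it exceeds $ktb$ with probability at most $e^{-k(t-1)^2/2}$.
\end{proof}

\begin{clm}[large values]\label{clm:high}
Assume \eqref{eq:B}. If $B_1,\dots,B_k$ are disjoint boxes of radius $r$, then
\[
\Pro\Big(\sup_{\Omega_{B_j}}|G|>Ar^{d+1}\text{ for all }j\Big)\le e^{-Ark}.
\]
\end{clm}

\begin{proof}
In law, $G(x)=\xi'(\sqrt S\,e_x)$, with $\xi'$ isonormal on the Hermitian-symmetric functions in $L^2(T^*)$. The supremum of $|G|$ over a cell has finite mean, so $\E\sup_{\Omega_{B_j}}|G|\le Cr^d$.

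Let $h(x)=\langle\p,\sqrt S\,e_x\rangle$, and let $\|h\|_*^2$ be the sum over all cells of the supremum of $|h|^2$ on the cell. We claim that $\|h\|_*\le C\|\p\|$. On $\Z^d$ this follows from Parseval's identity. On $\R^d$, let $\p_l$ be the restriction of $\p$ to $l+[0,1)^d$, let $h_l$ be the corresponding part of $h$, and let $S_l$ be the essential supremum of $S$ on that cube. After a modulation, $h_l$ has spectrum in $[0,1]^d$. Sobolev's inequality on each cell then gives $\|h_l\|_*\le C\|h_l\|_2\le C\sqrt{S_l}\,\|\p_l\|$. Summing over $l$, with Cauchy--Schwarz and \eqref{eq:B}, proves the claim.

Now apply Lemma \ref{lem:tail} with $b=Cr^d$ and $t=Ar/C$.
\end{proof}

On $\R^d$ the field $\xi(e_x)$ is analytic, so its values on one box determine it everywhere. We will therefore condition only on an approximation of finite rank.

\begin{clm}[finite rank approximation]\label{clm:rank}
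For every box $B$ of radius $r$ there are a subspace $U_B\subset\HH$ of dimension at most $(Ar)^C$ and vectors $t^B_x\in U_B$, continuous in $x\in\Omega_B$, with $\|e_x-t_x^B\|\le Ce^{-2Ar}$ and the following property. Call $B$ \emph{rough} if
\[
\sup_{x\in\Omega_B}\sqrt\nu\,|\xi(e_x-t^B_x)|>e^{-Ar}.
\]
Then any $k$ disjoint boxes of radius $r$ are all rough with probability at most $e^{-Ark}$.
\end{clm}

\begin{proof}
On $\Z^d$ take $t^B_x=e_x$. On $\R^d$, let $B=B(y,r)$ and expand over multi-indices:
\[
e_x=\sum_\gamma\frac{(x-y)^\gamma}{\gamma!}\,(i\theta)^\gamma e_y .
\]
Let $t_x^B$ be the sum of the terms of degree less than $n=\lceil2Ar+2ed\Theta r\rceil$, and let $U_B$ be the span of the corresponding vectors $(i\theta)^\gamma e_y$. We have $|x-y|\le2r$ on $\Omega_B$, and
\[
\sum_{\deg\gamma\ge n}\frac{(2r\Theta)^{\deg\gamma}}{\gamma!}=\sum_{l\ge n}\frac{(2d\Theta r)^l}{l!}\le e^{-n}e^{2ed\Theta r}\le e^{-2Ar}.
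\]
Estimating term by term, both $\|e_x-t_x^B\|$ and $\E\sup_{\Omega_B}|\xi(e_x-t^B_x)|$ are at most $Ce^{-2Ar}$. By Minkowski's inequality and \eqref{eq:bessel} with $\chi=(i\theta)^\gamma$, also
\[
\Big(\sum_{y\in\Z^d}\ \sup_{x\in\Omega_{B(y,r)}}\big\langle\p,e_x-t_x^{B(y,r)}\big\rangle^2\Big)^{1/2}\le Ce^{-2Ar}\|\p\| .
\]
Apply Lemma \ref{lem:tail} with $b=Ce^{-2Ar}$ and $t=ce^{Ar}$.
\end{proof}

\section{Resonance bounds}\label{sec:res}

We treat two settings together. In both, $V=\lm G+W$.
\begin{itemize}
\item \emph{Setting 1:} $T=\Z^d$, $\lm\ge1$, and $W$ is arbitrary.
\item \emph{Setting 2:} \eqref{eq:B} holds, $\lm=1$ and $W=0$.
\end{itemize}
Energies $E$ range over $\R$ if $T=\Z^d$, and over $(-\infty,0)$ if $T=\R^d$.

Let $H_B$ be the restriction of $H$ to $\Omega_B$: the compression on $\Z^d$, and the Dirichlet restriction on $\R^d$. Denote its eigenvalues by $E_1(B)\le E_2(B)\le\cdots$. In Setting 2, call a box $B$ of radius $r$ \emph{high} if $\sup_{\Omega_B}|G|>Ar^{d+1}$. In Setting 1 no box is called high. We say that $B$ is \emph{$E$-resonant} if
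\[
B\text{ is high}\qquad\text{or}\qquad\dist(E,\spec H_B)\le\lm e^{-Ar}.
\]
Let $\RR_E$ be the collection of $E$-resonant boxes. A family of boxes \emph{resonates} if it is contained in $\RR_E$ for some $E$.

\begin{thm}[general resonance bound]\label{thm:res}
There is $C_0=C_0(d,\rho)\ge1$ such that the following hold for large $A$, with $a=C_0\log A$.
\begin{enumerate}[{\rm (a)}]
\item Two disjoint boxes of radii $r\le r'$, with centers at distance $D$, resonate with probability at most $(AD)^{C_0}e^{C_0r'-Ar}$.
\item Consider $N$ disjoint boxes of radius $r$, and suppose that $K=\lceil e^{-ar}N\rceil\ge4$. Then there is a non-random subfamily of $K$ boxes which resonates with probability at most $e^{-ArK/20}$.
\end{enumerate}
\end{thm}

Both parts use the following remark. There is $n_r\le(Ar)^C$ such that, if $B$ has radius $r$ and is $E$-resonant but not high, then
\begin{equation}\label{eq:index}
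|E_i(B)-E|\le\lm e^{-Ar}\qquad\text{for some }i\le n_r .
\end{equation}
On $\Z^d$ take $n_r=|\Omega_B|$. On $\R^d$ the eigenvalue in question is less than $1$. So the $i$-th Dirichlet eigenvalue of $-\Delta$ on $\Omega_B$ is at most $Ar^{d+1}+1$, which forces $i\le(Ar)^C$.

\subsection{Two boxes: proof of Theorem \ref{thm:res}(a)}

Call the boxes $B,B'$. By Claim \ref{clm:high}, the probability that one of them is high is at most $2e^{-Ar}$. If they resonate and neither is high, then by \eqref{eq:index},
\begin{equation}\label{eq:pair}
|E_i(B)-E_{i'}(B')|\le2\lm e^{-Ar}
\end{equation}
for some $i\le n_r$ and $i'\le n_{r'}$. Take $\p$ from Lemma \ref{lem:pos}(a) and condition as in Observation \ref{obs:line}. As $\zeta$ grows, $V$ increases on $\Omega_B$ and decreases on $\Omega_{B'}$, at rate at least $\lm\sqrt\nu/\|\p\|\ge\lm(De^{r'})^{-C}$. By the min--max principle, $E_i(B)-E_{i'}(B')$ increases at least at this rate. Hence \eqref{eq:pair} confines $\zeta$ to an interval of length at most $4(De^{r'})^Ce^{-Ar}$. Summing over $i,i'$ and using $r'\le D$ completes the proof. \qed

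\subsection{Many boxes: proof of Theorem \ref{thm:res}(b)}

\underline{\textbf{Step I:}} We select the subfamily. Let $\p$ be given by Lemma \ref{lem:pos}(b), so that $h_{e_y\p}(x)=h_\p(x-y)\ge1$ on $\Omega_{B(y,r)}$. Suppose that $B_1,\dots,B_{j-1}$ have been selected, with $j\le K$. Let $\Pi_j$ be the orthogonal projection onto $U_{B_1}+\dots+U_{B_{j-1}}$. Applying \eqref{eq:bessel} to each vector of an orthonormal basis of its range gives
\[
\sum_{y\in\Z^d}\|\Pi_j(e_y\p)\|^2\le C\|\p\|_\infty^2\operatorname{rank}\Pi_j\le(j-1)(Ar)^Ce^{Cr}.
\]
Discard the boxes already selected, and those whose center $y$ violates
\begin{equation}\label{eq:select}
\|\Pi_j(e_y\p)\|\le\tfrac14|\Sigma|^{-1/2}.
\end{equation}
If $C_0$ is large enough, at most $(j-1)e^{ar}<N$ boxes are discarded. Let $B_j=B(y_j,r)$ be any remaining box, and put $\p_j=(1-\Pi_j)(e_{y_j}\p)$.

We have $\|\p_j\|\le e^{Cr}$ and $\p_j\perp U_{B_l}$ for $l<j$. Since $\|e_x\|=|\Sigma|^{1/2}$, \eqref{eq:select} and Claim \ref{clm:rank} give
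\begin{equation}\label{eq:slope}
\langle\p_j,t_x^{B_j}\rangle\ge1-\tfrac14-Ce^{Cr-2Ar}\ge\tfrac12\qquad(x\in\Omega_{B_j}).
\end{equation}

\medskip\noindent
\underline{\textbf{Step II:}} Consider on $\Omega_{B_j}$ the potential
\[
V_j(x)=W(x)+\lm G'(x)+\lm\sqrt\nu\,\xi(t_x^{B_j}),
\]
and let $\mathcal E_j$ be the set of the lowest $n_r$ eigenvalues of the restriction of $-\Delta+V_j$ to this region. Fix $J\subseteq\{1,\dots,K\}$ with $|J|=k\ge2$, and let $j_0=\min J$. For $j\in J\setminus\{j_0\}$ define the event
\[
\mathcal A_j=\big\{\dist(\mathcal E_j,\mathcal E_{j_0})\le4\lm e^{-Ar}\big\}.
\]
Condition on $G'$ and on the restriction of $\xi$ to $\p_j^\perp$. This fixes $V_l$ for all $l<j$, and therefore fixes $\mathcal E_{j_0}$ and all earlier events $\mathcal A_l$. By Observation \ref{obs:line} and \eqref{eq:slope}, each eigenvalue in $\mathcal E_j$ increases with $\zeta$ at rate at least $\lm e^{-Cr}$. So the conditional probability of $\mathcal A_j$ is at most $8n_r^2e^{Cr-Ar}\le e^{-Ar/2}$. Removing the indices one at a time, starting from the largest, we obtain
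\begin{equation}\label{eq:prod}
\Pro\Big(\bigcap_{j\in J\setminus\{j_0\}}\mathcal A_j\Big)\le e^{-Ar(k-1)/2}\le e^{-Ark/4}.
\end{equation}

\medskip\noindent
\underline{\textbf{Step III:}} Suppose that $B_1,\dots,B_K\in\RR_E$. If $B_j$ is neither high nor rough, then $|V-V_j|\le\lm e^{-Ar}$ on $\Omega_{B_j}$, and \eqref{eq:index} gives $\dist(E,\mathcal E_j)\le2\lm e^{-Ar}$. Hence there is a set $J$ of $k=\lceil K/3\rceil\ge2$ indices for which all the boxes are high, or all are rough, or the event in \eqref{eq:prod} occurs. By Claims \ref{clm:high} and \ref{clm:rank} and by \eqref{eq:prod}, this has probability at most
\[
3\cdot2^Ke^{-ArK/12}\le e^{-ArK/20}.
\]
This proves the theorem. \qed

\section{Localization}\label{sec:loc}

We keep the settings of Section \ref{sec:res}. All the localization statements are derived from the following bound.

\begin{thm}[general cluster bound]\label{thm:cluster}
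Let $p>0$. For every large enough $A$, depending on $d,\rho,p$, there is $L_0$ such that if $L\ge L_0$ and $2L<|x-x'|\le4L$, the following holds with probability at least $1-L^{-p}$: for every $E$, at least one of the boxes $B(x,L)$, $B(x',L)$ is $\RR_E$-good.
\end{thm}

\subsection{General cluster bound: proof of Theorem \ref{thm:cluster}}

Write $\Lambda=B(x,L)$ and $\Lambda'=B(x',L)$. Put $s=\frac{\al}{4a}\log L$, and call a box \emph{small} if its radius is at most $s$. Suppose that neither $\Lambda$ nor $\Lambda'$ is $\RR_E$-good. By \eqref{eq:heavy}, each of them contains a family $\FF\subseteq\RR_E$ of disjoint boxes with
\begin{equation}\label{eq:wit}
w(\FF)\ge(\eta L)^\al,\qquad\tau(\FF)\le4w(\FF).
\end{equation}

\smallskip\noindent
{\bf Case 1: in one of the two families, small boxes carry at least half of the weight.}
Since $\sum_r\frac1{4r^2}<\frac12$, there is $r\le s$ such that this family $\FF$ has $N\ge w(\FF)/(4r^3)$ boxes of radius $r$. As $e^{-ar}\ge L^{-\al/4}$, for large $L$ we have
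\[
K=\lceil e^{-ar}N\rceil\ge L^{\al/2}\ge4 .
\]
Call a family of $K$ disjoint boxes of radius $r$ \emph{rare} if it resonates with probability at most $e^{-ArK/20}$. This is a non-random property. By Theorem \ref{thm:res}(b), $\FF$ contains a rare family.

Walk around an optimal spanning tree of $\FF$, using each edge twice, and list the centers $y_1,\dots,y_K$ of the rare family in the order of their first visits. Since $|y-z|^{\al/2}$ is a metric, \eqref{eq:wit} gives
\[
\sum_{j<K}|y_{j+1}-y_j|^{\al/2}\le2\tau(\FF)\le32r^3N\le MK,\qquad M=32r^3e^{ar}.
\]
The number of sequences which start in $\Lambda\cup\Lambda'$ and obey this inequality is at most
\[
2(2L+1)^d\,e^K\Big(\sum_{v\in\Z^d}e^{-|v|^{\al/2}/M}\Big)^{K-1}\le CL^d\big(CM^{2d/\al}\big)^K\le CL^de^{CarK}.
\]
Recall that $a=C_0\log A$, so $Ca\le A/20-1$ for large $A$. A union bound over the rare families among these sequences shows that Case 1 has probability at most
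\[
CL^d\sum_{r\ge1}\ \sum_{K\ge L^{\al/2}}e^{-rK}\le CL^de^{-L^{\al/2}}.
\]

\smallskip\noindent
{\bf Case 2: in both families, boxes which are not small carry at least half of the weight.}
Suppose that in one family the radii exceeding $s$ lie in distinct intervals $[2^j,2^{j+1})$, and let $R$ be the largest of them. Then
\[
\tfrac12(\eta L)^\al\le R^\al\sum_{j\ge0}2^{-\al(j-1)},
\]
so $R\ge\kappa L$ for an absolute constant $\kappa\in(0,\frac12)$. If this happens in both families, we get a box of radius in $[\kappa L,L]$ from each. Otherwise one family has two boxes, not small, whose radii differ by a factor of at most $2$. Either way, $\Lambda\cup\Lambda'$ contains two disjoint boxes which resonate and whose radii satisfy
\[
s<r\le r'\le r/\kappa .
\]
For each $r$ there are at most $CL^{2d+1}$ such pairs, and their centers are at distance at most $6L$. Take $A\ge2C_0/\kappa$. By Theorem \ref{thm:res}(a), Case 2 has probability at most
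\[
(AL)^C\sum_{r>s}e^{-Ar/2}\le2(AL)^C\,L^{-\al A/(8a)}.
\]
Since $A/a\to\infty$ as $A\to\infty$, the two cases together have probability at most $L^{-p}$ when $A$, and then $L$, are large enough. \qed

\subsection{Strong disorder and extreme energies: proof of Propositions \ref{prop:strong} and \ref{prop:extreme}}

Fix $A$ so large that Theorem \ref{thm:cluster} applies and $\mu=8A\ge4m+7$. In Setting 1 let $\lm\ge\lm_0=2de^{17A}$ and $I=\R$. In Setting 2 let $I$ be as in Proposition \ref{prop:extreme}, with $E_0$ large in terms of $A$.

\begin{clm}\label{clm:sub}
Let $E\in I$, and let $\psi$ solve $-\Delta\psi+V\psi=E\psi$ in a neighborhood of the cells of a box $\Lambda$. Then $u(z)=\|\one_z\psi\|$ satisfies \eqref{eq:sub} for every box $B=B(y,r)\subseteq\Lambda$ which is not in $\RR_E$.
\end{clm}

\begin{proof}
Write $u_*=\max_{|z-y|=r}u(z)$.

Let $T=\Z^d$. For $r=1$ the equation gives $|2d+V(y)-E|\,u(y)\le2d\,u_*$. The first factor exceeds $\lm e^{-A}$ in Setting 1, and $E_0-A-2d$ in Setting 2. In both cases it is at least $2de^{2\mu}$. For $r\ge2$,
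\[
u(y)\le e^{Ar}\big\|(H_B-E)(\psi|_{\Omega_B})\big\|\le2d(2r)^{d/2}e^{Ar}u_*\le e^{2Ar}u_*=e^{\mu r/4}u_* .
\]

Let $T=\R^d$. For a real smooth $\chi$ with compact support in $\Omega_B$, integration by parts gives
\begin{equation}\label{eq:cacc}
\int|\nabla(\chi\psi)|^2+\int(V-E)\chi^2|\psi|^2=\int|\nabla\chi|^2|\psi|^2 ,
\end{equation}
where gradients are measured in the Euclidean norm. For $r=1$ take $\chi=1$ on the cell of $y$. Since $B$ is not high, $(E_0-A)u(y)^2\le Cu_*^2$, which suffices for large $E_0$.

For $r\ge2$, let $\chi_0$ equal $1$ on $\{|x-y|\le r-\frac18\}$ and vanish outside $\{|x-y|\le r+\frac18\}$, with first and second derivatives bounded by $C$. Apply \eqref{eq:cacc} with a cutoff which equals $1$ on the support of $\nabla\chi_0$ and is supported in $\{r-\frac14<|x-y|<r+\frac14\}$. As $V-E\ge-Ar^{d+1}$ there, the $L^2$ norm of $\nabla\psi$ on the support of $\nabla\chi_0$ is at most $(Ar)^Cu_*$. The function $\chi_0\psi$ lies in the domain of $H_B$, so
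\[
u(y)\le e^{Ar}\|(H_B-E)(\chi_0\psi)\|=e^{Ar}\|2\nabla\chi_0\cdot\nabla\psi+\psi\Delta\chi_0\|\le(Ar)^Ce^{Ar}u_*\le e^{2Ar}u_* . \qedhere
\]
\end{proof}

It suffices to prove \eqref{eq:loc} when $|x-x'|$ is large. Put $L=\lfloor|x-x'|/3\rfloor$, $\Lambda=B(x,L)$ and $\Lambda'=B(x',L)$, and assume that the event of Theorem \ref{thm:cluster} holds. On $\R^d$ assume also that
\begin{equation}\label{eq:growth}
|G(y)|\le L+|y-x|\qquad\text{for all }y\in\R^d.
\end{equation}
By the Borell--TIS inequality on each cell, \eqref{eq:growth} fails with probability at most $Ce^{-cL^2}$.

Let $H_n=H_{B(x,n)}$ with $n>10L$. Let $\psi_j$ be an orthonormal basis of eigenfunctions for the range of $\one_I(H_n)$, and put $u_j(z)=\|\one_z\psi_j\|$. By Claim \ref{clm:sub} and Theorem \ref{thm:det}, for each $j$,
\[
u_j(x)\le e^{-\mu L}\max_\Lambda u_j\qquad\text{or}\qquad u_j(x')\le e^{-\mu L}\max_{\Lambda'}u_j .
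\]
Consequently, whenever $|f|\le\one_I$,
\begin{equation}\label{eq:corr}
\|\one_xf(H_n)\one_{x'}\|\le\sum_ju_j(x)u_j(x')\le e^{-\mu L}\sum_{z\in\Lambda\cup\Lambda'}\ \sum_ju_j(z)^2 .
\end{equation}
On $\Z^d$ the inner sum is at most $1$. On $\R^d$ the eigenvalues involved are negative, so the inner sum is at most the integral of the heat kernel $e^{-H_n}(y,y)$ over the cell of $z$. By the Feynman--Kac formula and \eqref{eq:growth}, this kernel is at most $Ce^{L+|y-x|}\le Ce^{6L}$. Here we used that the maximum of a Brownian bridge has exponential moments. In both cases the right side of \eqref{eq:corr} is at most
\[
CL^de^{(6-\mu)L}\le e^{-4mL}\le e^{-m|x-x'|}.
\]

The operators $H_n$, extended by zero, converge to $H$ on a core, and hence in the strong resolvent sense. So $\|\one_xf(H)\one_{x'}\|\le e^{-m|x-x'|}$ for continuous $f$ with $|f|\le1$ and compact support in $I$. Since $I$ is open, such functions compute the total variation on $I$ of any complex measure. The bound therefore extends to all Borel $f$ with $|f|\le\one_I$. This proves \eqref{eq:loc}. \qed

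\subsection{Spectrum and dynamics: proof of Proposition \ref{prop:cons}}

The bound on the mean holds because $Q_I\le1$. By the Borel--Cantelli lemma, almost surely for every $x$ there is $C_x$ such that $Q_I(z,x)\le C_xe^{-m|z|}$ for all $z$. Taking $f(E)=e^{-itE}\one_I(E)$ gives (a).

The operators $\one_z(H+i)^{-1}$ are compact; on $\R^d$ this is because the domain of $H$ lies in $H^2_{loc}$. By the RAGE theorem \cite[Sec.~5.2]{Te}, a vector whose evolution stays spatially tight, uniformly in time, belongs to the pure point subspace. By (a) this applies to all the vectors $\one_I(H)g$ with $g$ compactly supported, and these are dense in the range of $\one_I(H)$. For an eigenvalue $E\in I$, the vectors $\one_{\{E\}}(H)g$ are dense in the eigenspace and decay at rate $m$. The Gram--Schmidt process preserves this decay, which gives (b). \qed

\section{Proof of the deterministic theorem}\label{sec:det}

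We prove Theorem \ref{thm:det} by strong induction on $L$, with $\RR$ and $\mu$ fixed. We may assume that $u(x)>0$. The plan is to walk from $x$ in the direction in which $u$ grows. If most steps are short then $u$ grows exponentially, and otherwise the long steps reveal a heavy box.

Call $y$ \emph{singular} if $B(y,1)\subseteq\Lambda$ and $B(y,1)\in\RR$. For singular $y$, let $R(y)$ be the largest $R$ for which $B(y,R)$ is a heavy box contained in $\Lambda$. Since $\Lambda$ is good, $1\le R(y)<\eta L$.

\medskip\noindent
\underline{\textbf{Step I:}} We show that if $y$ is singular, $R=R(y)$ and $B(y,4R)\subseteq\Lambda$, then
\begin{equation}\label{eq:jump}
u(y)\le e^{-\mu R/4}\max_{B(y,4R)}u .
\end{equation}
Let $|z-y|=3R$. The box $B(z,R)$ lies in $B(y,4R)$ and is disjoint from $B(y,R)$. Suppose that it contains a heavy box of radius at least $\eta R$. Let $\FF$ be the union of a witness of that box and a witness of $B(y,R)$. Joining the two spanning trees by one edge, of length at most $8R$, gives
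\[
w(\FF)-\tfrac14\tau(\FF)\ge\big(1+\eta^\al-\tfrac14\,8^\al\big)R^\al\ge\tfrac32R^\al\ge(4R)^\al .
\]
Then $B(y,4R)$ is heavy, contrary to the choice of $R$. Hence $B(z,R)$ is good. As $R<L$, the induction hypothesis yields $u(z)\le e^{-\mu R}\max_{B(y,4R)}u$.

The box $B(y,3R)$ is not heavy, so it is not in $\RR$. Applying \eqref{eq:sub} to it gives \eqref{eq:jump}.

\medskip\noindent
\underline{\textbf{Step II:}} We construct the walk. Let $y_0=x$. Suppose that $y_0,\dots,y_i$ and the step lengths $\ell_0,\dots,\ell_{i-1}$ are defined, and that $\sum_{j<i}\ell_j<\frac34L$. Put
\[
\ell_i=\begin{cases}4R(y_i),&y_i\text{ is singular (a \emph{long} step)},\\ 1,&\text{otherwise (a \emph{short} step)},\end{cases}
\]
and let $y_{i+1}$ be a point of $B(y_i,\ell_i)$ at which $u$ is largest. Since the lengths are integers and $4\eta\le\frac14$, we have $\sum_{j\le i}\ell_j\le L$. In particular $B(y_i,\ell_i)\subseteq\Lambda$. We stop as soon as the total length reaches $\frac34L$.

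By \eqref{eq:sub} and \eqref{eq:jump}, the values $u(y_i)$ strictly increase, and each short step multiplies them by at least $e^{2\mu}$. If there are at least $L/2$ short steps, the theorem follows. Otherwise the long steps have total length at least $L/4$, that is,
\begin{equation}\label{eq:long}
\sum_{\text{long steps}}R(y_i)\ge\frac L{16}.
\end{equation}

\medskip\noindent
\underline{\textbf{Step III:}} We show that \eqref{eq:long} makes $\Lambda$ itself heavy, which is a contradiction. For each power of two $q$ with $1\le q<\eta L$, let $N_q$ be the number of long steps with $q\le R(y_i)<2q$. Put
\[
b_q=\frac1q+\sqrt{\frac qL}\,,\qquad\text{so that}\qquad\sum_qb_q\le3 .
\]
By \eqref{eq:long}, $2qN_q\ge b_qL/48$ for some $q$. Keep every second one of these $N_q$ steps, starting with the first. The number $N$ of kept steps satisfies $N\ge b_qL/(200q)$, and so
\begin{equation}\label{eq:N}
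N\ge\frac L{200q^2},\qquad N\ge\frac1{200}\sqrt{\frac Lq}\,.
\end{equation}

If $i<i'$ are kept, then $i'\ge i+2$. Hence $u(y_{i'})>u(y_{i+1})=\max_{B(y_i,\ell_i)}u$, and therefore
\[
|y_{i'}-y_i|>4R(y_i)\ge4q>R(y_i)+R(y_{i'}).
\]
So the $N$ heavy boxes $B(y_i,R(y_i))$ are disjoint. Choose a witness for each and let $\FF$ be their union. For consecutive kept indices $i<i'$, join the two spanning trees by an edge, whose length is at most $2|y_{i'}-y_i|$. These edges have total length at most $2L$. By concavity and \eqref{eq:N}, their contribution to the spread is at most
\[
N\Big(\frac{2L}N\Big)^{\al/2}\le N(400q^2)^{\al/2}\le2Nq^\al .
\]
Each of the $N$ witnesses contributes at least $q^\al$ to $w-\frac14\tau$. Using \eqref{eq:N} once more, we conclude that
\[
w(\FF)-\tfrac14\tau(\FF)\ge\tfrac12Nq^\al\ge\frac{L^\al}{400}\Big(\frac Lq\Big)^{\frac12-\al}\ge\frac{\eta^{-0.49}}{400}\,L^\al\ge L^\al .
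\]
Thus $\Lambda$ is heavy, although it is good. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AT} R.~Adler and J.~Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AM} M.~Aizenman and S.~Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993).

\bibitem{BT} J.~Bourgain and L.~Tzafriri, Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis, \emph{Israel J. Math.} 57 (1987).

\bibitem{BG} Yu.~Brudnyi and M.~Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973).

\bibitem{CS} V.~Chulaevsky and Y.~Suhov, \emph{Multi-scale Analysis for Random Quantum Systems with Interaction}, Birkh\"auser, 2014.

\bibitem{DK1} H.~von Dreifus and A.~Klein, A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).

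\bibitem{DK2} H.~von Dreifus and A.~Klein, Localization for random Schr\"odinger operators with correlated potentials, \emph{Comm. Math. Phys.} 140 (1991).

\bibitem{DR} A.~Dvoretzky and C.~A.~Rogers, Absolute and unconditional convergence in normed linear spaces, \emph{Proc. Nat. Acad. Sci. USA} 36 (1950).

\bibitem{ESS} A.~Elgart, M.~Shamis and S.~Sodin, Localisation for non-monotone Schr\"odinger operators, \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{FFN} N.~Feldheim, O.~Feldheim and S.~Nitzan, Persistence of Gaussian stationary processes: a spectral perspective, \emph{Ann. Probab.} 49 (2021).

\bibitem{FHLM} W.~Fischer, T.~Hupfer, H.~Leschke and P.~M\"uller, Existence of the density of states for multi-dimensional continuum Schr\"odinger operators with Gaussian random potentials, \emph{Comm. Math. Phys.} 190 (1997).

\bibitem{FLM} W.~Fischer, H.~Leschke and P.~M\"uller, Spectral localization by Gaussian random potentials in multi-dimensional continuous space, \emph{J. Stat. Phys.} 101 (2000).

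\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).

\bibitem{GK} F.~Germinet and A.~Klein, Bootstrap multiscale analysis and localization in random media, \emph{Comm. Math. Phys.} 222 (2001).

\bibitem{Im} J.~Imbrie, Multi-scale Jacobi method for Anderson localization, \emph{Comm. Math. Phys.} 341 (2016).

\bibitem{IKM} F.~Izrailev, A.~Krokhin and N.~Makarov, Anomalous localization in low-dimensional systems with correlated disorder, \emph{Phys. Rep.} 512 (2012).

\bibitem{Kr} H.~Kr\"uger, Localization for random operators with non-monotone potentials with exponentially decaying correlations, \emph{Ann. Henri Poincar\'e} 13 (2012).

\bibitem{Na} F.~Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{St. Petersburg Math. J.} 5 (1994).

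\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{Ta} M.~Tautenhahn, Wegner estimate for discrete Schr\"odinger operators with Gaussian random potentials, arXiv:1712.06377.

\bibitem{Te} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics}, Amer. Math. Soc., 2009.

\bibitem{Ue} N.~Ueki, Wegner estimates and localization for Gaussian random potentials, \emph{Publ. Res. Inst. Math. Sci.} 40 (2004).

\bibitem{Va} C.~Vanoni, J.~Karcher, M.~Rechtsman, B.~Altshuler, P.~Steinhardt and S.~Torquato, Effective delocalization in the one-dimensional Anderson model with stealthy disorder, arXiv:2509.13502.

\bibitem{Ve} I.~Veseli\'c, Lipschitz-continuity of the integrated density of states for Gaussian random potentials, \emph{Lett. Math. Phys.} 97 (2011).

\end{thebibliography}

\end{document}
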